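\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assmp}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\J}{\mathbb{J}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Poly}{\mathscr{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Leb}{\mathrm{L}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ent}{\operatorname{Ent}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{On non-local ergodic Jacobi semigroups: a short proof via the maximum principle}
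\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short and elementary proof of the theorems of Cheridito,
Patie, Srapionyan and Vaidyanathan on non-local Jacobi operators: the existence of an
ergodic Markov semigroup with a continuous positive invariant density, and its
biorthogonal spectral expansion. The hypocoercive estimate and the transfer of entropy
decay and contractivity follow in a few more lines. The invariant measure and both
intertwining kernels come from a single lemma, which attaches a probability measure to
any bidiagonal operator on polynomials that satisfies the maximum principle. The proof
needs no fluctuation theory, Bernstein--gamma asymptotics or Mellin inversion, and it
works under weaker assumptions.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the non-local Jacobi operators on $[0,1]$,
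\begin{equation}\label{eq:defJ}
\J f(x)=\mathbf{J}_\mu f(x)-\int_1^\infty f'(x/r)\,h(r)\,\frac{dr}{r},
\qquad
\mathbf{J}_\mu f(x)=x(1-x)f''(x)+(\mu-\lambda x)f'(x),
\end{equation}
with $h$, $\lambda$ and $\mu$ as in Assumption~\ref{ass} below. Cheridito, Patie,
Srapionyan and Vaidyanathan \cite{CPSV} proved that $\J$ generates an ergodic Markov
semigroup, found its spectral expansion, and deduced rates of convergence to
equilibrium. They compare $\J$ with the classical operators $\mathbf{J}_s$ through three
Markov kernels, obtained from the Wiener--Hopf factorization, scale functions and the
theory of Patie and Savov \cite{PS}. The co-eigenfunctions are found by solving a Mellin
convolution equation in a space of distributions, and two parameter regimes are treated
separately. The later works \cite{MP,PV,DPS} build on these results.

We keep the comparison with classical operators, but obtain its ingredients directly.
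If an operator $A$ on polynomials is bidiagonal on the monomials and satisfies the
maximum principle, then the normalized linear functional that vanishes on its range is a
probability measure (Lemma~\ref{lem:key}). Taking $A=\J$ gives the invariant measure.
Taking the same operator with a smaller $\lambda$ gives one intertwining kernel, and
taking an explicit first-order operator gives the other. These two kernels suffice in
both regimes. The invariant density is read off a first-order differential equation, and
the co-eigenfunctions come from the classical Rodrigues formula by integration by parts.
Beyond this we use only textbook analysis and the formulas for Jacobi polynomials in
Appendix~\ref{app}.

Several ideas are borrowed. The statements, and the use of multiplicative kernels on
both sides of $\J$, come from \cite{CPSV}. Cuchiero, Larsson and Svaluto-Ferro
\cite[Section~2]{CLS} showed that the maximum principle suffices for an operator that
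does not raise the degree of polynomials to define a Markov process. Lemma~\ref{lem:key}
is an algebraic form of the classical fact that a Feller semigroup on a compact space has
an invariant law. The moment sequences it produces here are of the types studied by
Carmona, Petit and Yor \cite{CPY} and Bertoin and Yor \cite{BY}, and our first-order
operator generates one of the generalized Ornstein--Uhlenbeck processes that underlie the
theory of exponential functionals. The passage from two kernels to hypocoercivity and to
a warm-up time follows \cite{CPSV}, Patie and Vaidyanathan \cite{PV}, and Miclo and Patie
\cite{MP}. Our proofs use none of the results of these papers.

Section~\ref{sec:main} contains the statements, Section~\ref{sec:proofs} the proofs and
Section~\ref{sec:ex} an example. We do not revisit the higher regularity of the
co-eigenfunctions or the subordinated semigroups, which are also discussed in
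\cite{CPSV}. Theorem numbers in \cite{CPSV} refer to the arXiv version.

\section{Main results on non-local Jacobi operators and semigroups}\label{sec:main}

Our standing hypothesis is the following.

\begin{assmp}\label{ass}
The function $h\colon(1,\infty)\to[0,\infty)$ has finite integral $\hbar$, the map
$r\mapsto rh(r)$ is non-increasing, and $\lambda>\mu>\int_1^\infty h(r)\,dr/r$.
\end{assmp}

This is implied by \cite[Assumption~1]{CPSV}, which also requires that $rh(r)$ be
bounded, that $\mu>\hbar$, and that $\lambda>1+\mu$ when $h\not\equiv0$ and
$\mu<1+\hbar$.

\subsection{Preliminaries and existence of the Markov semigroup}

The function $\kappa(y)=h(1/y)/y$ is non-negative, non-decreasing and integrable on
$(0,1)$, and
\[
\J f(x)=x(1-x)f''(x)+(\mu-\lambda x)f'(x)-\int_0^1f'(xy)\kappa(y)\,dy.
\]
Let $\Poly$ be the space of polynomials, $\Poly_N$ the subspace of degree at most $N$,
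and $p_n(x)=x^n$. Then $\J p_0=0$ and, for $n\geq1$,
\begin{equation}\label{eq:bidiag}
\J p_n=n\psi(n)p_{n-1}-\lambda_np_n,
\end{equation}
where
\begin{equation}\label{eq:psi}
\lambda_n=n(n+\lambda-1),\qquad
\psi(u)=u+\mu-1-\int_0^1y^{u-1}\kappa(y)\,dy\in[-\infty,\infty).
\end{equation}
The sequence $(\lambda_n)_{n\geq0}$ is strictly increasing. The function $\psi$ is finite,
continuous and increasing on $[0,\infty)$, with $\psi(0)=\mu-1-\hbar$ and $\psi(1)>0$.
We set $\rr=1$ if $\psi(0)\geq0$, and otherwise let $1-\rr$ be the zero of $\psi$ in
$(0,1)$. Finally, put
\[
a_n=\psi(1)\cdots\psi(n),\qquad a_0=1.
\]
If $h\equiv0$, then $a_n$ is the Pochhammer symbol $(\mu)_n=\Gamma(\mu+n)/\Gamma(\mu)$.
In the notation of \cite{CPSV}, $\lambda=\boldsymbol{\lambda}_1$, $\rr=\rr_1$,
$u\psi(u)=\Psi(u)$ and $a_n=(\rr_1)_nW_\phi(n+1)/n!$.

We write $\nu[f]=\int f\,d\nu$, and use the same letter for a measure and its density.
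The first result is \cite[Theorem~2.1]{CPSV}.

\begin{theorem}\label{thm:exist}\mbox{}
\begin{enumerate}[\rm(i)]
\item Exactly one probability measure $\beta$ on $[0,\infty)$ has the moments
$\beta[p_n]=a_n/(\lambda)_n$, $n\geq0$. Its support is $[0,1]$, and it has a density that
is continuous and positive on $(0,1)$.
\item There is a strongly continuous Markov semigroup $(\Q_t)_{t\geq0}$ on $C[0,1]$, with
$\beta$ as its only invariant probability measure, whose extension to $\Leb^2(\beta)$ is
generated by the closure of $(\J,\Poly)$. It is ergodic; in fact $\Q_tf\to\beta[f]$ in
$\Leb^2(\beta)$ as $t\to\infty$, for every $f\in\Leb^2(\beta)$.
\end{enumerate}
\end{theorem}

In particular, the boundedness of $rh(r)$, which is described in \cite{CPSV} as necessary
for an invariant probability measure, can be dropped. From now on $\J$ also denotes the
generator in $\Leb^2(\beta)$.

\subsection{Spectral theory of the semigroup and generator}

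Since $\lambda_k-\lambda_n=(k-n)(k+n+\lambda-1)$, formula \eqref{eq:bidiag} shows that
\begin{equation}\label{eq:R}
R_n(x)=\sum_{k=0}^n\frac{(-n)_k(n+\lambda-1)_k}{k!\,a_k}\,x^k
\qquad\text{satisfies}\qquad \J R_n=-\lambda_nR_n .
\end{equation}
The degree of $R_n$ is $n$, so these polynomials form a basis of $\Poly$. For
$0<s<\lambda$, put $N_0(s)=1$ and
\begin{equation}\label{eq:N}
N_n(s)=\frac{n!\,(\lambda-s)_n}{(2n+\lambda-1)(\lambda)_{n-1}(s)_n},\qquad n\geq1.
\end{equation}
Note that $\rr\leq\mu<\lambda$, because $\psi(1-\rr)\geq0$. We set $\cP_0=\cV_0=1$ and,
for $n\geq1$ and $x\in(0,1)$,
\begin{equation}\label{eq:PV}
\cP_n=\frac{(-1)^nR_n}{\sqrt{N_n(\rr)}},\qquad
\cV_n(x)=\frac{(-1)^n(\lambda-\rr)_n}{(\lambda)_n(\rr)_n\sqrt{N_n(\rr)}}\,
\frac1{\beta(x)}\frac{d^n}{dx^n}\bigl(x^nF_n(x)\bigr),
\end{equation}
where
\[
F_n(x)=\frac{(\lambda)_n}{(n-1)!}\,x^{\lambda-1}\int_x^1(y-x)^{n-1}y^{1-\lambda-n}\beta(y)\,dy .
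\]
As $\beta$ is continuous, $F_n\in C^n(0,1)$. It is the density of the product of
independent variables with laws $\beta$ and $\mathrm{Beta}(\lambda,n)$, so its moments are
\begin{equation}\label{eq:Fmom}
F_n[p_k]=\frac{a_k}{(\lambda)_k}\frac{(\lambda)_k}{(\lambda+n)_k}=\frac{a_k}{(\lambda+n)_k}.
\end{equation}
The functions \eqref{eq:PV} are $\cP_n^\phi$ and $\cV_n^\phi$ of \cite{CPSV}, except that
the sign $(-1)^n$ in $\cV_n$ is omitted there. It is needed already for $h\equiv0$.

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of
$\Leb^2(\beta)$, and $\cP_n\otimes\cV_n$ for the operator
$f\mapsto\langle f,\cV_n\rangle\cP_n$. A sequence is \emph{exact} if it has dense span and
admits a biorthogonal sequence. The next result is \cite[Theorem~2.4]{CPSV}.

\begin{theorem}\label{thm:spec}
Let $t>0$.
\begin{enumerate}[\rm(i)]
\item The sequences $(\cP_n)$ and $(\cV_n)$ are exact in $\Leb^2(\beta)$, and each is the
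unique sequence biorthogonal to the other. The Bessel inequality
$\sum_n\langle f,\cP_n\rangle^2\leq\|f\|^2$ holds, and its constant $1$ is optimal.
Moreover, $\Q_t\cP_n=e^{-\lambda_nt}\cP_n$, $\Q_t^*\cV_n=e^{-\lambda_nt}\cV_n$ and, in
operator norm,
\begin{equation}\label{eq:exp}
\Q_t=\sum_{n=0}^\infty e^{-\lambda_nt}\,\cP_n\otimes\cV_n .
\end{equation}
\item The operator $\Q_t$ is compact.
\item We have $\sigma(\Q_t)=\sigma(\Q_t^*)$ and
\[
\sigma(\Q_t)\setminus\{0\}=\sigma_p(\Q_t)=e^{t\sigma_p(\J)}=e^{t\sigma(\J)}
=\{e^{-\lambda_nt}:n\geq0\}.
\]
Each $e^{-\lambda_nt}$ has algebraic and geometric multiplicity $1$ for both $\Q_t$ and
$\Q_t^*$.
\item The operator $\Q_t$ is self-adjoint exactly when $h\equiv0$.
\end{enumerate}
\end{theorem}

\subsection{Convergence to equilibrium and contractivity}

The estimates involve two parameters $\m$ and $d$ such that
\begin{equation}\label{eq:md}
\mu\leq\m<\lambda,\qquad d>0,\qquad \psi(1-d)\geq0,\quad\text{with }\psi(1-d)=0\text{ if }d<1.
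\end{equation}
By \eqref{eq:psi} this forces $d\leq\mu\leq\m$. The choice $(\m,d)=(\mu,\rr)$ is always
allowed. Let
\[
K=\frac{\m(\lambda-d)}{d(\lambda-\m)},
\]
so that $K\geq1$, and $K>1$ if $\m>\mu$. We denote by $\mathbf{Q}^{(\m)}$ the classical
semigroup generated by $\mathbf{J}_\m$, and by $\beta_\m$ its invariant law. For a
continuous convex function $\Phi$ on an interval $I$, a probability measure $\nu$ and an
$I$-valued $f\in\Leb^1(\nu)$, let $\Ent^\Phi_\nu(f)=\nu[\Phi(f)]-\Phi(\nu[f])$.

\begin{theorem}\label{thm:conv}
Let $\m$ and $d$ satisfy \eqref{eq:md}, and let $t\geq0$.
\begin{enumerate}[\rm(i)]
\item For all $f\in\Leb^2(\beta)$, we have
$\Var_\beta(\Q_tf)\leq Ke^{-2\lambda t}\Var_\beta(f)$.
\item Suppose $\lambda\geq1$, and put $\rho(u)=\sqrt{u+(\lambda-1)^2/4}-(\lambda-1)/2$.
There is an infinitely divisible random variable $\tau\geq0$ with
\[
\mathbb{E}[e^{-u\tau}]=\frac{(d)_{\rho(u)}(\lambda-\m)_{\rho(u)}}{(\m)_{\rho(u)}(\lambda-d)_{\rho(u)}},
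\qquad u\geq0.
\]
The operator $\Q_{t+\tau}=\int\Q_{t+s}\,\mathbb{P}(\tau\in ds)$ satisfies
\[
\|\Q_{t+\tau}\|_{\Leb^p(\beta)\to\Leb^q(\beta)}\leq
\|\mathbf{Q}^{(\m)}_t\|_{\Leb^p(\beta_\m)\to\Leb^q(\beta_\m)},\qquad 1\leq p,q\leq\infty.
\]
If $\Ent^\Phi_{\beta_\m}(\mathbf{Q}^{(\m)}_tg)\leq c\Ent^\Phi_{\beta_\m}(g)$ for some
$c>0$ and all $g$, then $\Ent^\Phi_\beta(\Q_{t+\tau}f)\leq c\Ent^\Phi_\beta(f)$ for all $f$.
\end{enumerate}
\end{theorem}

\begin{remark}
The parameters of \cite[Theorems~2.5 and~2.9]{CPSV} satisfy \eqref{eq:md}. There,
$\mu+\one_{\{\mu<1+\hbar\}}<\m<\lambda$, which forces $\lambda>1$. Either $d=\rr$, or else
$\psi(0)>0$, $d>1$, and $\psi$ continues analytically to a half-plane containing $1-d$,
with no zero in $[1-d,0]$. In the second case the continuation is still given by
\eqref{eq:psi}, because the Laplace transform of a positive measure is singular at its
abscissa of convergence \cite[Chapter~II, \S5]{Widder}. Hence $\psi(1-d)>0$.

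Thus (i) contains \cite[Theorem~2.5(i)]{CPSV}. The entropy, hypercontractivity and
ultracontractivity estimates of \cite{CPSV} are obtained by inserting known bounds for
$\mathbf{Q}^{(\m)}$ into (ii). We do not rederive those classical bounds, and one of them
needs care as quoted there. The $\Leb^1\to\Leb^\infty$ bound $4/(\lambda(\lambda-2))$ at
$t=1$ cannot hold for large $\lambda$, since this norm is at least $1$ for any Markov
operator.
\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{Preliminaries}

A linear map $A\colon\Poly\to\Poly$ satisfies the \emph{maximum principle} if
$Af(x)\leq0$ whenever $f\in\Poly$ attains its maximum over $[0,1]$ at $x$.

\begin{lemma}\label{lem:key}
Suppose that $A$ satisfies the maximum principle, that $Ap_0=0$, and that
$Ap_n=b_np_{n-1}-c_np_n$ with $c_n\neq0$ for $n\geq1$. Then
$\prod_{k=1}^n(b_k/c_k)$, $n\geq0$, are the moments of a probability measure on $[0,1]$.
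\end{lemma}

\begin{proof}
Let $\nu$ be the linear functional on $\Poly$ with these moments. Then $\nu[1]=1$ and
$\nu[Ap_n]=0$. The polynomials $1,Ap_1,Ap_2,\dots$ have degrees $0,1,2,\dots$, so every
$f\in\Poly$ can be written as $f=\nu[f]+Ag$ with $g\in\Poly$. Evaluating at a maximum
point of $g$ gives $\nu[f]\geq\min_{[0,1]}f$. Thus $\nu$ is positive, and the theorems of
Weierstrass and Riesz show that it is a probability measure on $[0,1]$.
\end{proof}

\begin{lemma}\label{lem:mp}
The following operators satisfy the maximum principle:
\begin{enumerate}[\rm(i)]
\item $A_\gamma f(x)=(1-x)f'(x)-x\int_0^1f'(xy)\gamma(y)\,dy$, for any non-negative,
non-decreasing and integrable function $\gamma$ on $(0,1)$;
\item $\J$ with $\lambda$ replaced by any $\ell\geq\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x$ be a maximum point of $f$. Then
\begin{equation}\label{eq:jump}
x\int_0^1f'(xy)\gamma(y)\,dy\geq0 .
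\end{equation}
Indeed, for $\gamma=\one_{(c,1)}$ the left side is $f(x)-f(cx)$, and a general
$\gamma=\int_0^\infty\one_{\{\gamma>v\}}\,dv$ is a mixture of such indicators. Since
$(1-x)f'(x)\leq0$, this proves (i).

For (ii), if $x=0$ the operator takes the value $\psi(1)f'(0)\leq0$. If $x>0$, its
integral term is non-positive by \eqref{eq:jump} with $\gamma=\kappa$. Its differential
part equals $x(1-x)f''(x)\leq0$ for $x<1$, and $(\mu-\ell)f'(1)\leq0$ for $x=1$.
\end{proof}

\begin{proposition}\label{prop:mom}
Let $\ell\geq\mu$ and let $d$ be as in \eqref{eq:md}. Then $(a_n/(\ell)_n)_{n\geq0}$ and
$((d)_n/a_n)_{n\geq0}$ are moment sequences of probability measures on $[0,1]$.
\end{proposition}

\begin{proof}
For the first sequence, apply Lemma~\ref{lem:key} to the operator of
Lemma~\ref{lem:mp}(ii), for which $b_n=n\psi(n)$ and $c_n=n(n+\ell-1)$. For the second, put
\[
\gamma(y)=\psi(1-d)\,y^{d-1}+\int_0^1z^{-d}\kappa(yz)\,dz
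=y^{d-1}\Bigl(\psi(1-d)+\int_0^yz^{-d}\kappa(z)\,dz\Bigr).
\]
By \eqref{eq:md} and the first expression, $\gamma$ is non-negative, non-decreasing and
bounded. By the second expression and Tonelli's theorem, for $n\geq1$,
\[
(n+d-1)\int_0^1y^{n-1}\gamma(y)\,dy=\psi(1-d)+\int_0^1(z^{-d}-z^{n-1})\kappa(z)\,dz
=\psi(n)-(n+d-1).
\]
Hence $A_\gamma p_n=np_{n-1}-\frac{n\psi(n)}{n+d-1}p_n$, and Lemma~\ref{lem:key} applies
to $A_\gamma$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exist}(i)}

Proposition~\ref{prop:mom} with $\ell=\lambda$ provides $\beta$. Any measure on
$[0,\infty)$ with these bounded moments is carried by $[0,1]$, and so equals $\beta$.

By \eqref{eq:bidiag}, $\beta[\J f]=0$ for $f\in\Poly$. In terms of $g=f'$ this reads
\begin{equation}\label{eq:stat}
\int\Bigl(x(1-x)g'(x)+(\mu-\lambda x)g(x)-\int_0^1g(xy)\kappa(y)\,dy\Bigr)\beta(dx)=0,
\end{equation}
and it extends to $g\in C^1[0,1]$ by approximation. Take $g(x)=(1-x)^n$, and then
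$g(x)=x^n$. In both cases $x(1-x)g'(x)$ is bounded by $1$ in absolute value and tends to
$0$ pointwise as $n\to\infty$. Dominated convergence gives $\psi(1)\beta(\{0\})=0$ and
$(\mu-\lambda)\beta(\{1\})=0$. So $\beta$ is carried by $(0,1)$.

The double integral in \eqref{eq:stat} therefore equals $\int_0^1g(z)H(z)\,dz$, where
$H(z)=\int_{(z,1)}\kappa(z/x)\,x^{-1}\beta(dx)$ is non-negative and integrable. Let
$\omega(x)=x^\mu(1-x)^{\lambda-\mu}$. The first two terms in \eqref{eq:stat} add up to
$x(1-x)(\omega g)'/\omega$. Choosing $g=\chi/\omega$ with $\chi\in C_c^\infty(0,1)$, we get
\[
\int\chi'(x)\,\frac{x(1-x)}{\omega(x)}\,\beta(dx)=\int_0^1\chi(x)\frac{H(x)}{\omega(x)}\,dx .
\]
Thus the measure $x(1-x)\omega^{-1}\beta$ on $(0,1)$ has the locally integrable,
non-positive derivative $-H/\omega$. Consequently,
\[
\beta(dx)=v(x)\,x^{\mu-1}(1-x)^{\lambda-\mu-1}\,dx
\]
with $v\geq0$ continuous and non-increasing on $(0,1)$. If $v(c)=0$ for some $c<1$, then
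$\beta$ is carried by $[0,c]$. This is impossible, since
$\beta[p_n]/\beta[p_{n-1}]=\psi(n)/(n+\lambda-1)\to1$. \qed

\subsection{Proof of Theorem~\ref{thm:exist}(ii)}

On each $\Poly_N$ define $\Q_t$ as the matrix exponential
$e^{t\J}=\lim_{k\to\infty}(1-t\J/k)^{-k}$. Suppose that $g-\epsilon\J g\geq0$ on $[0,1]$,
with $\epsilon>0$. At a minimum point of $g$ we have $\J g\geq0$ by Lemma~\ref{lem:mp}, so
$g\geq0$. Hence $\Q_t$ preserves positivity. As $\Q_t1=1$, it is a contraction for the
supremum norm, and $(\Q_t)$ extends to a strongly continuous Markov semigroup on $C[0,1]$.

We have $\Q_tR_n=e^{-\lambda_nt}R_n$ and, for $n\geq1$,
$\beta[R_n]=-\beta[\J R_n]/\lambda_n=0$. By density, $\beta$ is invariant and
$\Q_tf\to\beta[f]$ uniformly for all $f\in C[0,1]$. So there is no other invariant
probability measure. By Jensen's inequality, $(\Q_t)$ extends to a strongly continuous
contraction semigroup on $\Leb^p(\beta)$ for $1\leq p<\infty$, and the convergence extends
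to $\Leb^2(\beta)$. Finally, $\Poly$ is a dense $\Q_t$-invariant subspace of the domain of
the generator, and any such subspace is a core \cite[Proposition~II.1.7]{EN}. \qed

\subsection{Proof of Theorem~\ref{thm:spec}}

Let $\m$ and $d$ satisfy \eqref{eq:md}. Proposition~\ref{prop:mom} gives two Markov kernels
$V$ and $\Lambda$, each of the form $f\mapsto\int f(\,\cdot\,y)\,\nu(dy)$, such that
\[
Vp_n=\frac{a_n}{(\m)_n}\,p_n,\qquad \Lambda p_n=\frac{(d)_n}{a_n}\,p_n .
\]
Let $R_n^{(s)}$ and $\beta_s$ be the Jacobi polynomials and beta laws of
Appendix~\ref{app}. Comparing coefficients and moments, we find
\begin{equation}\label{eq:inter}
VR_n=R_n^{(\m)},\qquad \Lambda R_n^{(d)}=R_n,\qquad
\beta_\m V=\beta,\qquad \beta\Lambda=\beta_d .
\end{equation}
By Jensen's inequality, $V\colon\Leb^2(\beta)\to\Leb^2(\beta_\m)$ and
$\Lambda\colon\Leb^2(\beta_d)\to\Leb^2(\beta)$ are therefore contractions. Since
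$d\leq\m$, we also have
\begin{equation}\label{eq:ratio}
\frac{N_n(d)}{N_n(\m)}=\prod_{j=0}^{n-1}\frac{(\m+j)(\lambda-d+j)}{(d+j)(\lambda-\m+j)}\leq K^n .
\end{equation}
For the rest of this subsection we take $d=\rr$.

\begin{lemma}\label{lem:coeig}
For all $n\geq0$, we have $\cV_n=(-1)^n\sqrt{N_n(\rr)}\,N_n(\m)^{-1}\,V^*R_n^{(\m)}$.
\end{lemma}

\begin{proof}
For $n=0$ this says that $V^*1=1$, which follows from $\beta_\m V=\beta$. Let $n\geq1$ and
$f\in C_c^\infty(0,1)$. Then $Vf\in C^\infty[0,1]$ and $p_n(Vf)^{(n)}=V(p_nf^{(n)})$. The
image under $V$ of the probability law
$\frac{(\lambda)_n}{(\lambda-\m)_n}(1-x)^n\beta_\m(dx)$ has $k$-th moment
$\frac{(\m)_k}{(\lambda+n)_k}\frac{a_k}{(\m)_k}$, so it is $F_n$ by \eqref{eq:Fmom}. Now
use the Rodrigues formula \eqref{eq:rod} and integrate by parts $n$ times. The boundary
terms vanish because $0<\m<\lambda$, and we get
\begin{align*}
\langle f,V^*R_n^{(\m)}\rangle
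&=\frac{(-1)^n}{(\m)_n}\int_0^1V(p_nf^{(n)})(x)\,(1-x)^n\beta_\m(x)\,dx\\
&=\frac{(-1)^n(\lambda-\m)_n}{(\m)_n(\lambda)_n}\int_0^1p_nf^{(n)}F_n\,dx
=\frac{(\lambda-\m)_n}{(\m)_n(\lambda)_n}\int_0^1f\,(p_nF_n)^{(n)}\,dx .
\end{align*}
By \eqref{eq:N}, the quantity $(\lambda-s)_n/((s)_nN_n(s))$ does not depend on $s$.
Comparison with \eqref{eq:PV} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spec}]
(i) and (ii). By \eqref{eq:inter}, $\cP_n=\Lambda e_n$, where
$e_n=(-1)^nR_n^{(\rr)}/\sqrt{N_n(\rr)}$ is an orthonormal sequence in $\Leb^2(\beta_\rr)$.
Hence $\|\cP_n\|\leq1$ and
\[
\sum_n\langle f,\cP_n\rangle^2=\sum_n\beta_\rr[e_n\Lambda^*f]^2\leq\|f\|^2,
\]
with equality for $f=1$. Lemma~\ref{lem:coeig}, \eqref{eq:inter}, \eqref{eq:ratio} and
\eqref{eq:orth} give
\[
\cV_n\in\Leb^2(\beta),\qquad \|\cV_n\|\leq K^{n/2},\qquad
\langle\cP_k,\cV_n\rangle=\delta_{kn}.
\]
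As $\lambda_n\sim n^2$, the series in \eqref{eq:exp} converges absolutely in operator norm.
Its sum agrees with $\Q_t$ on each $\cP_k$, and these span the dense subspace $\Poly$. This
proves \eqref{eq:exp}, the compactness of $\Q_t$, and both eigenvalue equations.

If $f$ is orthogonal to every $\cV_n$, then \eqref{eq:exp} gives $\Q_sf=0$ for all $s>0$,
so $f=0$ by strong continuity. Thus both sequences have dense span. They are therefore
exact, and each determines the other.

(iii). We work in the complexified space. If $(\Q_t-z)^jf=0$, then
$(e^{-\lambda_nt}-z)^j\langle f,\cV_n\rangle=0$ for all $n$. Since $(\cV_n)$ has dense span,
either $f=0$, or $z=e^{-\lambda_kt}$ and $f=\langle f,\cV_k\rangle\cP_k$ for some $k$. The
same argument applies to $\Q_t^*$, with the two sequences exchanged. This gives the point
spectra and the multiplicities. By compactness, the spectrum of either operator consists of
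its eigenvalues and $0$. Finally, the spectral inclusion theorem
\cite[Theorem~IV.3.6]{EN} states that $e^{t\sigma(\J)}\subseteq\sigma(\Q_t)$, so
\[
\{e^{-\lambda_nt}:n\geq0\}\subseteq e^{t\sigma_p(\J)}\subseteq e^{t\sigma(\J)}
\subseteq\sigma(\Q_t)\setminus\{0\}=\{e^{-\lambda_nt}:n\geq0\}.
\]

(iv). If $h\equiv0$, then $\beta=\beta_\mu$ and the eigenfunctions $R_n=R_n^{(\mu)}$ form an
orthogonal basis, so $\Q_t$ is self-adjoint. Conversely, if $\Q_t$ is self-adjoint, then
the $R_n$ are orthogonal and $\J$ is symmetric on $\Poly$. Using \eqref{eq:bidiag} and
$(\lambda_2-\lambda_1)\beta[p_3]=\psi(3)\beta[p_2]$, we obtain
\[
0=\frac{\langle\J p_2,p_1\rangle-\langle p_2,\J p_1\rangle}{\beta[p_2]}
=2\psi(2)-\psi(1)-\psi(3)=\int_0^1(1-y)^2\kappa(y)\,dy .
\]
As $\kappa$ is non-negative and monotone, it vanishes identically, and so does $h$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:conv}(i)}

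If $Ke^{-2\lambda t}>1$, the claim holds because $\Q_t$ is a contraction. Suppose that
$Ke^{-2\lambda t}\leq1$. By density, we may take $f=\sum_nc_nR_n\in\Poly$, and then
$\beta[f]=c_0$. Applying \eqref{eq:inter} for $\Lambda$, then \eqref{eq:ratio} with
$\lambda_n\geq n\lambda$, and then \eqref{eq:inter} for $V$, we get
\begin{align*}
\Var_\beta(\Q_tf)&\leq\sum_{n\geq1}c_n^2e^{-2\lambda_nt}N_n(d)
\leq\sum_{n\geq1}(Ke^{-2\lambda t})^nc_n^2N_n(\m)\\
&\leq Ke^{-2\lambda t}\,\beta_\m\bigl[(V(f-c_0))^2\bigr]\leq Ke^{-2\lambda t}\Var_\beta(f).
\end{align*}
\qed

\subsection{Proof of Theorem~\ref{thm:conv}(ii)}

For $0<a\leq b$, the function $u\mapsto\log((b)_u/(a)_u)$ vanishes at $0$ and has derivative
$\int_0^\infty e^{-uy}(e^{-ay}-e^{-by})(1-e^{-y})^{-1}dy$, so it is a Bernstein function.
So is $\rho$, and $\rho(0)=0$. Sums and compositions of Bernstein functions are Bernstein
functions, and those vanishing at $0$ are the Laplace exponents of infinitely divisible laws
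on $[0,\infty)$; see \cite[Chapters~3 and~5]{SSV}. Taking $(a,b)=(d,\m)$ and
$(a,b)=(\lambda-\m,\lambda-d)$ shows that $\tau$ exists. Since $\rho(\lambda_n)=n$, we have
$\mathbb{E}[e^{-\lambda_n\tau}]=N_n(\m)/N_n(d)$.

By \eqref{eq:inter}, the Markov kernel $B=V\Lambda$ satisfies $\beta_\m B=\beta_d$ and
$BR_n^{(d)}=R_n^{(\m)}$. Its adjoint $B^*\colon\Leb^2(\beta_\m)\to\Leb^2(\beta_d)$ is the
Markov kernel given by Bayes' rule. It satisfies $\beta_dB^*=\beta_\m$ and, by
\eqref{eq:orth}, $B^*R_n^{(\m)}=(N_n(\m)/N_n(d))R_n^{(d)}$. Therefore
\[
\Q_{t+\tau}=\Lambda B^*\,\mathbf{Q}_t^{(\m)}\,V
\]
holds on each $R_n$, and hence on $\Leb^1(\beta)$. The kernels $V$ and $\Lambda B^*$ satisfy
$\beta_\m V=\beta$ and $\beta\Lambda B^*=\beta_\m$. By Jensen's inequality, neither of them
increases an $\Leb^p$-norm or a $\Phi$-entropy, and both claims follow. \qed

\section{An example}\label{sec:ex}

As in \cite[Section~4]{CPSV}, let $h(r)=r^{-\delta-1}$ and $\mu=\delta+1$. Here any
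$\delta>0$ and $\lambda>\delta+1$ are allowed. Then $\kappa(y)=y^\delta$ and
$a_n=(\delta)_n(\delta+2)_n/(\delta+1)_n$, and \eqref{eq:md} holds for $d=\delta$ and
$\m=\delta+1$. The two kernels are
\[
\Lambda f(x)=(\delta+1)\int_0^1f(xy)y^\delta\,dy,\qquad
Vf(x)=\frac{\delta}{\delta+1}\Bigl(f(x)+\int_0^1f(xy)y^{\delta-1}\,dy\Bigr),
\]
and Theorem~\ref{thm:conv}(i) holds with
$K=(\delta+1)(\lambda-\delta)/(\delta(\lambda-\delta-1))$.

\appendix
\section{Classical Jacobi polynomials}\label{app}

For $0<s<\lambda$, let $\beta_s$ be the probability density on $(0,1)$ proportional to
$x^{s-1}(1-x)^{\lambda-s-1}$. Its moments are $\beta_s[p_n]=(s)_n/(\lambda)_n$. The
polynomials
\[
R_n^{(s)}(x)=\sum_{k=0}^n\frac{(-n)_k(n+\lambda-1)_k}{k!\,(s)_k}\,x^k
=\frac{n!}{(s)_n}P_n^{(s-1,\lambda-s-1)}(1-2x)
\]
are the case $h\equiv0$, $\mu=s$ of \eqref{eq:R}. In particular,
$\mathbf{Q}_t^{(s)}R_n^{(s)}=e^{-\lambda_nt}R_n^{(s)}$. They form an orthogonal basis of
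$\Leb^2(\beta_s)$ with
\begin{equation}\label{eq:orth}
\beta_s\bigl[R_n^{(s)}R_k^{(s)}\bigr]=N_n(s)\,\delta_{nk},
\end{equation}
and they satisfy the Rodrigues formula
\begin{equation}\label{eq:rod}
(s)_n\,R_n^{(s)}(x)\,\beta_s(x)=\frac{d^n}{dx^n}\bigl(x^n(1-x)^n\beta_s(x)\bigr).
\end{equation}
See \cite[Sections~4.21 and~4.3]{Szego}.

\end{document}
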